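\documentclass{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\HH{\mathbb{H}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\gg{\mathfrak{g}}
\def\ee{\mathfrak{e}}
\def\mm{\mathfrak{m}}
\def\ii{\mathbf{i}}
\def\jj{\mathbf{j}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\IC{\mathrm{IC}}
\def\IH{\mathit{IH}}
\def\Fil{\mathrm{Fil}}

\begin{document}

\title{Cohomology of double Bruhat cells in real simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

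This paper is about the topology of the \emph{reduced double Bruhat cells}
$$L^{u,v}=(PuP\cap P_-vP_-)/(P\cap P_-),$$
where $P$ and $P_-$ are opposite minimal parabolic subgroups of a noncompact real simple Lie group $G$, and $u,v$ lie in the restricted Weyl group $W$. For split $G$ these manifolds are the real parts of the varieties studied in \cite{FZ,BZ} in connection with total positivity. The basic example is $L^{e,w_0}$, the manifold of flags transverse to two given transverse flags.

For split $G$, the connected components of $L^{u,v}$ correspond to the orbits of a group generated by transvections over $\FF_2$. This theorem of Zelevinsky \cite{Z} followed the work in \cite{SSV,R,SSVZ}; see also \cite{GSV}. Much less is known in positive degrees. Alves and Saldanha \cite{AS} built cell complexes for the cells $L^{e,v}$ in $SL_n(\RR)$, and found that their components are contractible for $n\le5$ but not in general. For non-split groups, the components of $L^{e,w_0}$ matter for positivity and for Anosov subgroups \cite{GW,KT}, but we know of no general results on higher cohomology. For complex groups there is a rich theory \cite{LS,GL,Me}. It rests on mixed Hodge structures, which the other real groups do not provide.

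Here we compute all Betti numbers of all the cells $L^{u,v}$, and of all intersections of opposite Schubert cells, for every noncompact real form of every complex simple group. Complex simple groups other than $G_2$ are covered as well. The answer (Theorem~\ref{th:main}) is
$$H^N(L^{u,v};\RR)\ \cong\ \bigoplus_{q+j=N}\IH^q(B;\cH^j).$$
Here $B$ is the cone over a subword complex, $\IH$ is intersection cohomology, and $\cH$ is a graded local system written down from the Cartan matrix and the root multiplicities. For split $G$ the stalk of $\cH$ is the space of functions on $\FF_2^{\ell(u)+\ell(v)}$, and the case $N=0$ is a count of orbits, as in \cite{Z}. The right side is computed by finite linear algebra. It does not describe torsion or cup products.

Apart from its grading, $\cH$ depends on the multiplicities only through their parities. Hence corresponding cells in groups of very different dimensions have the same total Betti number. This holds for $SL_n(\HH)$ and $SL_n(\CC)$, for $SO(r,r+2k+1)$ and the split group $SO(r,r+1)$, and for $E_{8(-24)}$, $E_{7(-5)}$ and $E_{6(2)}$.

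For the proof we compactify the cell to a manifold with corners, using a real version of the brick manifold \cite{E}. Its faces define a complex of sheaves on $B$, which plays the role of the direct image under a fibration by products of spheres. We show that its perverse cohomology sheaves are the intersection complexes of the $\cH^j$, and that the resulting spectral sequence degenerates. Several ideas are borrowed. The picture of a fibration over a dual complex comes from mirror symmetry \cite{KS,GS}. The reduction at a repeated letter goes back to Deodhar \cite{Deo}. Our Lefschetz class is a compact version of the two-form used by Mellit \cite{Me}. Mare \cite{Ma} used torus actions to compare quaternionic and complex flag manifolds. The main difficulty is that, with no weights available, one has to compare filtrations coming from different compactifications of the same cell.

Section~\ref{sec:theorem} contains the definitions and the main theorem. In Section~\ref{sec:lemma} we deduce the theorem from Lemma~\ref{lem:main}, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:examples} gives consequences and examples.

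\section{Main theorem}
\label{sec:theorem}

Let $G$ be a connected Lie group with finite center. We assume that its Lie algebra $\gg$ is simple and noncompact, and is not the complex Lie algebra of type $G_2$. All cohomology has real coefficients.

Let $P=MAN$ be a minimal parabolic subgroup, with $M$ compact. Let $\alpha_i$ $(i\in\Pi)$ be the simple restricted roots, $a_{ij}=\alpha_j(\alpha_i^\vee)$ the Cartan matrix, $s_i\in W$ the simple reflections, and $w_0$ the longest element. Points of $G/P$ are called \emph{flags}. A pair $(gP,g'P)$ is \emph{in position} $w$ if $g^{-1}g'\in PwP$. The flags in position $e$ or $s_i$ with a flag $F$ form the \emph{$i$-panel} of $F$. It is a smooth sphere of dimension
$$m_i=\dim\gg_{\alpha_i}+\dim\gg_{2\alpha_i}.$$

Let $\ii=(i_1,\dots,i_n)$ be a word in the alphabet $\Pi$ that has a reduced word for $w_0$ as a subword. Put $d=n-\ell(w_0)$ and $m(k)=m_{i_k}$. Let $X(\ii)$ be the manifold of sequences of flags
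$$F_0=P,\ F_1,\ \dots,\ F_{n-1},\ F_n=w_0P$$
in which every pair $(F_{k-1},F_k)$ is in position $s_{i_k}$. A sequence of flags along a reduced word is determined by its ends, so a braid move on $\ii$ does not change $X(\ii)$.

The map $gMA\mapsto(gP,gw_0P)$ identifies $L^{u,v}$ with $X(\ii)$, where $\ii$ is a concatenation of reduced words for $u$, $w_0$ and $w_0v^{-1}w_0$. In this case $d=\ell(u)+\ell(v)$. For $v\le w$, the intersection of opposite Schubert cells $PwP/P\cap P_-vP/P$ is $X(\ii)$ for a concatenation of reduced words for $w$ and $v^{-1}w_0$.

The \emph{subword complex} $\Delta=\Delta(\ii)$ has as faces the sets $I\subset[1,n]$ such that the word $\ii-I$, obtained by deleting the positions in $I$, still contains a reduced word for $w_0$. It is a shellable sphere of dimension $d-1$ \cite{KM}, and the link of $I$ is $\Delta(\ii-I)$. Let $\Sigma$ be the poset of faces, including $\emptyset$, and let $B\cong\RR^d$ be the open cone over $\Delta$. The cone over a face $I$ has codimension $c(I)=d-|I|$. We call $I$ a \emph{facet} if $c(I)=0$, and a \emph{wall} if $c(I)=1$. By a \emph{local system} we mean one on the complement in $B$ of the cones of codimension $\ge2$. Thus it consists of a vector space for every facet and an isomorphism across every wall.

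Define linear forms $\alpha^\circ_j$ on $\bigoplus_i\ZZ\alpha_i^\vee$ by
$$\alpha_j^\circ(\alpha_i^\vee)=
\begin{cases}a_{ij}&\text{if } m_i\equiv m_j \pmod 2,\\ 0&\text{otherwise,}\end{cases}$$
and put $s_j^\circ(h)=h-\alpha_j^\circ(h)\alpha_j^\vee$.

\begin{definition}
\label{def:H}
For a facet $I$, let
$$\cH_I=\Lambda\bigl(a_k: k\in I,\ m(k)\text{ even}\bigr)\otimes
\RR\bigl[a_k: k\in I,\ m(k)\text{ odd}\bigr]/(a_k^2-1).$$
Grade this algebra as a vector space by giving the monomial $a_C=\prod_{k\in C}a_k$, for $C\subset I$, the degree $\sum_{k\in C}(m(k)-1)$.

Let a wall $J$ lie in the facets $J\cup\{k\}$ and $J\cup\{l\}$, with $k<l$. For $k<r\le l$ put $c_r=\alpha^\circ_{i_k}(y^\circ_r\alpha_{i_r}^\vee)$, where $y_r^\circ$ is the product, in increasing order, of the $s^\circ_{i_t}$ with $k<t<r$ and $t\notin J$. Identify the algebras of the two facets by keeping the $a_r$ with $r\in J$ and imposing the relation
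\begin{align}
\label{eq:even}
a_k+\frac{c_l}{2}\,a_l+\sum_{r\in J,\ k<r<l}c_ra_r&=0 &&\text{if $m(k)$ is even,}\\
\label{eq:odd}
a_k\,a_l\prod_{r\in J,\ k<r<l}a_r^{c_r}&=1 &&\text{if $m(k)$ is odd.}
\end{align}
This defines a graded local system $\cH=\bigoplus_j\cH^j$.
\end{definition}

Here $m(k)=m(l)$, because $s_{i_k}$ and $s_{i_l}$ are conjugate. We shall see in Section~\ref{sec:one} that $c_l=\pm2$ in (\ref{eq:even}), and that the identifications preserve degrees.

We recall Deligne's construction of the intersection complex \cite{GM} in the form we need. Sheaves on $B$ constructible with respect to the cones are covariant functors from $\Sigma$ to vector spaces. A subset $\cU\subset\Sigma$ is \emph{open} if it is closed under passing to larger faces, and $R\Gamma(\cU,-)$ is the derived limit over $\cU$. Let
$$\pi(c)=\lfloor c/2\rfloor-1$$
be the lower middle perversity. For a local system $\cL$, the complex $\IC(\cL)$ equals $\cL$ on facets and walls, and is given on the other faces by
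$$\IC(\cL)(I)=\tau_{\le\pi(c(I))}\,R\Gamma(\Sigma_{>I},\IC(\cL)).$$
Then $\IH^q(B;\cL)=H^q(\IC(\cL)(\emptyset))$ and $\IH^q(\Delta;\cL)=H^q(\Sigma-\{\emptyset\},\IC(\cL))$. For $d\ge2$ these two groups agree when $q\le\pi(d)$, and the first vanishes for larger $q$.

\begin{theorem}
\label{th:main}
For every word $\ii$ as above and every $N$,
$$H^N(X(\ii))\ \cong\ \bigoplus_{q+j=N}\IH^q(B;\cH^j).$$
\end{theorem}

\section{Main lemma}
\label{sec:lemma}

We first compactify $X=X(\ii)$. Let $\widetilde Z$ be the space of sequences $F_0=P,F_1,\dots,F_n$ in which $F_k$ lies in the $i_k$-panel of $F_{k-1}$, together with a ray tangent to that panel at $F_{k-1}$ whenever $F_k=F_{k-1}$. A sphere blown up in this way at one point is a closed disc. So $\widetilde Z$ is an iterated disc bundle, and is a contractible compact manifold with corners.

Let $Z=Z(\ii)\subset\widetilde Z$ be given by $F_n=w_0P$. The group $N$ acts on $\widetilde Z$, and acts simply transitively on the open cell $Pw_0P/P$. Hence $N\times Z$ is an open subset of $\widetilde Z$. It follows that $Z$ is a compact orientable manifold with corners, with interior $X$. Its closed faces
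$$Z_I=\{F_k=F_{k-1}\text{ for all }k\in I\}$$
are nonempty exactly for $I\in\Sigma$. The sphere bundles of tangent rays extend to $\widetilde Z(\ii-I)$, and so are trivial. This gives decompositions
\begin{equation}
\label{eq:product}
Z_I\cong Z(\ii-I)\times\prod_{k\in I}S^{m(k)-1}
\end{equation}
compatible with faces. For a facet $I$ we call the product of spheres $Z_I$ a \emph{fiber}. All fibers have dimension $f=\dim X-d$.

Define a complex of sheaves on $\Sigma$ by taking singular cochains: $\cK(I)=C^*(Z_I)$. Since $Z_I\cap Z_{I'}=Z_{I\cup I'}$, Mayer--Vietoris gives, for open $\cU$,
$$H^*(\cU,\cK)=H^*(Z_\cU),\qquad Z_\cU=\bigcup_{I\in\cU}Z_I .$$

\begin{lemma}
\label{lem:main}
The complex $\cK$ has the following properties.

\smallskip\noindent
(1) On facets and walls, the spaces $H^j(Z_I)$ form a local system isomorphic to $\cH^j$. It is self-dual and isomorphic to $\cH^{f-j}$.

\smallskip\noindent
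(2) $\cK$ has a finite increasing filtration with successive quotients $\IC(\cH^j)[-j]$.

\smallskip\noindent
(3) For every open $\cU$, the spectral sequence of this filtration,
$$E_2^{q,j}=H^q(\cU,\IC(\cH^j))\ \Longrightarrow\ H^{q+j}(Z_\cU),$$
degenerates.

\smallskip\noindent
(4) If $d\ge3$ is odd, then $\IH^{(d-1)/2}(\Delta;\cH)=0$.
\end{lemma}

Theorem~\ref{th:main} is the case $\cU=\Sigma$ of (3), because $Z_\Sigma=Z$ is homotopy equivalent to $X$.

\section{Proof of Lemma~\ref{lem:main}}
\label{sec:proof}

\subsection{Reducing the multiplicities}
\label{sec:circle}

By the classification \cite[Appendix~C]{Kn}, an algebra $\gg$ that is neither split nor complex occurs in the following table, where $r$ is the real rank.
$$\begin{array}{l|l|l}
\gg&(m_1,\dots,m_r)&\gg_0\\ \hline
\mathfrak{sl}_{r+1}(\HH);\ \ee_{6(-26)}&(4,\dots,4);\ (8,8)&\mathfrak{sl}_{r+1}(\CC)\\ \hline
\mathfrak{so}(r,r+m),\ m\text{ odd}&(1,\dots,1,m)&\mathfrak{so}(r,r+1)\\ \hline
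\mathfrak{so}(r,r+m),\ m>0\text{ even}&(1,\dots,1,m)&\mathfrak{so}(r,r+2)\\ \hline
\mathfrak{su}(r,r+m)&(2,\dots,2,2m+1)&\\
\mathfrak{sp}(r,r+m)&(4,\dots,4,4m+3)&\mathfrak{su}(r,r)\\
\mathfrak{so}^*(4r);\ \mathfrak{so}^*(4r+2)&(4,\dots,4,1);\ (4,\dots,4,5)&\\
\mathfrak{f}_{4(-20)};\ \ee_{6(-14)};\ \ee_{7(-25)}&(15);\ (6,9);\ (8,8,1)&\\ \hline
\ee_{6(2)};\ \ee_{7(-5)};\ \ee_{8(-24)}&(1,1,m,m),\ m=2;4;8&\ee_{6(2)}
\end{array}$$
For split or complex $\gg$ put $\gg_0=\gg$. In all cases $\gg_0$ is quasi-split, with multiplicities $m^0_i\in\{1,2\}$ and $m^0_i\equiv m_i\pmod2$. It has the same Weyl group and the same forms $\alpha_i^\circ$ as $\gg$. A subscript $0$ will indicate objects attached to $\gg_0$.

If $\gg\ne\gg_0$, there is a circle $T\subset M$ whose centralizer in $\gg$ is the sum of $\gg_0$ and a compact algebra. It suffices to find a torus with this property and take a generic circle in it. In the classical cases, use a maximal torus of the compact group acting on the anisotropic part of the form, leaving out one or two dimensions in the orthogonal case. In the quaternionic cases, add the circle of complex scalars. The algebras $\ee_{6(-26)}$, $\ee_{7(-25)}$, $\ee_{8(-24)}$ and $\ee_{7(-5)}$ come from the magic square with the octonions or the quaternions. Use a maximal torus of the automorphism group of that division algebra; its fixed subalgebra is $\CC$. For $\mathfrak f_{4(-20)}$ use a maximal torus of $M$. For $\ee_{6(-14)}$, the central circle of $M$ reduces us to $\mathfrak{so}(2,8)$.

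The $T$-fixed part of a panel through a flag of $\gg_0$ is the corresponding panel for $\gg_0$. Therefore $T$ acts on $Z$ with fixed locus $Z_0$, compatibly with faces. We shall use the localization theorem \cite{AP} in the following form. For a compact $T$-space $Y$ of the kind considered here,
$$\dim H^*(Y)\ge\dim H^*(Y^T).$$
In case of equality, $H_T^*(Y)$ is free over $H^*_T(\mathrm{pt})=\RR[\zeta]$, reduces to $H^*(Y)$ modulo $\zeta$, and embeds in $H^*(Y^T)[\zeta]$.

\subsection{Property (1)}
\label{sec:one}

Let $J$, $k$, $l$ be as in Definition~\ref{def:H}. Define $y_r\in W$ in the same way as $y_r^\circ$, using the $s_{i_t}$. Then $s_{i_k}y_l=y_ls_{i_l}$. In the word $\ii-J$, the length of this element and the lengths of the parts before $k$ and after $l$ add up to $\ell(w_0)$. So the flags $F_t$ with $t<k$ or $t\ge l$ are constant on $Z_J$. The remaining flags are determined by $F_k$, which is arbitrary in its panel. Thus $Z(\ii-J)$ is a sphere blown up at two points. By (\ref{eq:product}), $Z_J$ is a cylinder whose ends are the two fibers. Hence the $H^j(Z_I)$ form a local system.

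To compute it, suppose first that $\gg=\gg_0$. We may take $G$ to be the group of real points of a simply connected quasi-split group; then $M$ is abelian. Let $K\supset M$ be a maximal compact subgroup. A pinning compatible with $K$ gives homomorphisms $\varphi_i:SL_2(\Bbbk_i)\to G$, where $\Bbbk_i=\RR$ for $m_i=1$ and $\Bbbk_i=\CC$ for $m_i=2$. For $v\in\Bbbk_i$ with $|v|\le1$ put
$$\kappa_i(v)=\varphi_i\begin{pmatrix}v&-t\\ t&\bar v\end{pmatrix}\in K,\qquad t=\sqrt{1-|v|^2}.$$
We regard $(v,t)$ as a point of a closed hemisphere. The element $\bar s_i=\kappa_i(0)$ represents $s_i$. For $|v|=1$ the element $h_i(v)=\kappa_i(v)$ lies in $M$. The formulas
$$g_k=\kappa_{i_1}(v_1)\cdots\kappa_{i_k}(v_k),\qquad F_k=g_kP$$
identify $\widetilde Z$ with a product of hemispheres, in which $Z$ is given by $g_n\in\bar w_0M$. The fiber $Z_I$ is given by $|v_k|=1$ for $k\in I$ and $v_k=0$ for $k\notin I$. Identify $H^*(Z_I)$ with $\cH_I$ by letting $a_k$ be the function $v_k=\pm1$ if $m(k)=1$, and the class of $d\arg v_k$ if $m(k)=2$.

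Let $\chi_j:M\to\Bbbk_j^\times$ be the character by which $M$ acts on the upper triangular root subgroup of $\varphi_j$. Then $s_j(\mu)=\mu\,h_j(\chi_j(\mu))^{-1}$ for $\mu\in M$. Choose the complex structures on the root subgroups consistently. Then $\chi_j(h_i(v))$ equals $v^{a_{ij}}$ if $m_i=m_j$, equals $1$ if $m_i>m_j$, and is a sign if $m_i<m_j$. So $s_j$ acts by $s_j^\circ$ both on the identity component of $M$ and on its group of components.

Consider points of $\widetilde Z$ with $|v_r|=1$ for $r\in J$ and $v_r=0$ for $r\notin J\cup\{k,l\}$. The product of the factors strictly between positions $k$ and $l$ is $\mu\bar y_l$, where
$$\mu=\prod_{r\in J,\ k<r<l}y_r\bigl(h_{i_r}(v_r)\bigr).$$
Conjugation by $\bar y_l$ carries $\varphi_{i_l}(g)$ to $\varphi_{i_k}(g^\sigma)$, where $\sigma$ is the identity or complex conjugation. If $m(k)=2$, these two cases give $c_l=2$ and $c_l=-2$. Put $\chi=\chi_{i_k}(\mu)$. Our point lies in $Z$ exactly when the upper left entry $v_kv_l^\sigma-\chi^{-1}t_kt_l$ of the resulting product in $SL_2$ vanishes. The solutions are
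$$v_k=\xi_k\cos\phi,\quad v_l=\xi_l\sin\phi,\qquad
0\le\phi\le\tfrac{\pi}{2},\quad |\xi_k|=|\xi_l|=1,\quad \xi_k\,\xi_l^\sigma\,\chi=1 .$$
They fill the cylinder $Z_J$, so the last equation describes the gluing of its ends. If $m(k)=2$, then $\chi=\pm\prod v_r^{c_r}$ with a locally constant sign, and we get (\ref{eq:even}). If $m(k)=1$, then $\chi=\prod v_r^{c_r}$, and we get (\ref{eq:odd}).

Next we construct two closed forms. Fix an invariant inner product on the Lie algebra of $K$, write $\kappa_k$ for $\kappa_{i_k}(v_k)$, and put
$$\omega=\sum_k\bigl\langle g_{k-1}^{-1}dg_{k-1}\wedge d\kappa_k\,\kappa_k^{-1}\bigr\rangle,
\qquad \psi=dg_n\,g_n^{-1}.$$
Let $\Omega$ be the Cartan three-form on $K$. By the formula for the pullback of $\Omega$ under multiplication \cite{AMM}, $d\omega$ is a constant multiple of $g_n^*\Omega-\sum_k\kappa_k^*\Omega$. The hemispheres have dimension at most $2$, and on $Z$ the map $g_n$ takes values in a coset of the abelian group $M$. So $\omega$ is closed on $Z$, and $\psi$ is a closed form on $Z$ with values in $\mm=\mathrm{Lie}(M)$.

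A component of a fiber is a torus with coordinates $\theta_k=\arg v_k$. On it,
$$\psi=\sum_k b_k\,d\theta_k,\qquad
\omega=\sum_{k<l}\langle b_k,b_l\rangle\,d\theta_k\wedge d\theta_l .$$
Here $b_k\in\mm$ is the image under $\mathrm{Ad}(g_{k-1})$ of the generator of the circle $h_{i_k}$. It is nonzero, and is the same for all components of the fiber. The bilinear form $\beta=\omega+\langle\psi,\psi\rangle$ on the first homology of the torus is triangular, with diagonal entries $\langle b_k,b_k\rangle$. So $\beta$ is nondegenerate, and in particular
\begin{equation}
\label{eq:kernel}
\ker\omega\cap\ker\psi=0 .
\end{equation}
Taking exterior powers of $\beta^{-1}$ and summing over the components, we get a nondegenerate form on $\cH_I$. It is preserved across walls, because $\omega$ and $\psi$ are closed forms on $Z$. Two monomials are orthogonal unless they have the same factors with $m(k)$ odd and the same number of factors with $m(k)$ even.

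Now let $\gg$ be arbitrary. All even multiplicities of $\gg$ are equal, so (\ref{eq:even}) preserves degrees. If $m_i>1$ is odd, the table shows that all $\alpha^\circ_j(\alpha_i^\vee)$ are even. So a factor $a_r$ of positive degree has an even exponent $c_r$ in (\ref{eq:odd}), and this relation preserves degrees too. By the K\"unneth formula for linear actions on spheres, $H^*_T(Z_I)$ is the submodule of $H^*(Z_{0,I})[\zeta]$ freely generated by the elements
\begin{equation}
\label{eq:lattice}
\zeta^{e(C)}a_C,\qquad e(C)=\tfrac12\sum_{k\in C}\bigl(m_{i_k}-m^0_{i_k}\bigr).
\end{equation}
The identifications across walls preserve $e(C)$. So the equivariant cohomology of the fibers is the local system $\cH[\zeta]$, and their ordinary cohomology is $\cH$.

The form constructed above makes each $\cH^j$ self-dual. Since $Z$ and $\Delta$ are orientable, the fibers can be oriented coherently, and Poincar\'e duality gives $\cH^{f-j}\cong(\cH^j)^*$. This proves (1).

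\subsection{Property (3)}
\label{sec:three}

We use the following standard facts \cite{BBD,GM}. For a complex $\cF$ on a finite poset, call $\cF(I)$ its \emph{stalk} at $I$. Its \emph{costalk} at $I$ is the homotopy fiber of the map from $\cF(I)$ to the derived sections over the elements larger than $I$. Every integer function $\lambda$ on the poset defines a $t$-structure. Its heart consists of the \emph{$\lambda$-perverse} complexes: those with stalks in degrees $\le\lambda(I)$ and costalks in degrees $\ge\lambda(I)$.

A finite increasing filtration with quotients $\cG_j[-j]$, where all $\cG_j$ are $\lambda$-perverse, is the filtration by truncations. In particular it is unique. It gives a spectral sequence with $E_2^{q,j}=H^q(\cU,\cG_j)$. We write $\Fil^q$ for the decreasing filtration on the abutment, so that $\Fil^q/\Fil^{q+1}=\bigoplus_jE^{q,j}_\infty$.

Among extensions of a local system $\cL$, the complex $\IC(\cL)$ is characterized by the following condition at all faces with $c=c(I)\ge2$:
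\begin{equation}
\label{eq:IC}
\text{the stalk lies in degrees}\le\pi(c),\quad
\text{the costalk in degrees}\ge\pi(c)+2 .
\end{equation}
It is perverse for $\lambda_0(I)=\lfloor c(I)/2\rfloor$, and the functor $\IC$ is fully faithful. Say that $\cK$ is \emph{pure} on an open set $\cU$ if (2) holds there. By uniqueness of the filtration, this is a local condition.

\begin{lemma}
\label{lem:degenerate}
If $\cK$ and $\cK_0$ are pure on $\cU$, then (3) holds for $\cU$.
\end{lemma}

\begin{proof}
Let $\gg=\gg_0$. Choose $e\ge\dim\mm$ with $f+e$ even, say $f+e=2p$. On $Z\times(S^1)^e$, let $\eta$ be the sum of $\omega$ and a generic constant skew form in the components of $\psi$ and the angular forms of $(S^1)^e$. Then $\eta$ is symplectic on every fiber times $(S^1)^e$. Indeed, it is enough to find one such skew form for each fiber. By (\ref{eq:kernel}), we can pair $\ker\omega$ with some of the new circles, and then pair the remaining new circles among themselves.

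So $\eta$ satisfies hard Lefschetz on the local system $\cH\otimes H^*((S^1)^e)$. By purity, $\eta^t$ is then an isomorphism from the $(p-t)$-th to the $(p+t)$-th perverse cohomology sheaf of $\cK\otimes H^*((S^1)^e)$ on $\cU$, for all $t\ge0$. Deligne's criterion \cite{De} says that a bounded complex with this property is the direct sum of its shifted perverse cohomology sheaves. Hence its spectral sequence degenerates. So does that of $\cK$, which is a direct summand.

For general $\gg$, the local systems $\cH$ and $\cH_0$ differ only in their gradings. Thus
$$\dim E_2=\dim H^*(Z_{0,\cU})\le\dim H^*(Z_\cU)=\dim E_\infty,$$
and all differentials vanish.
\end{proof}

\subsection{Properties (2) and (4): the induction}

Call $\ii$ \emph{good} if (2) and (4) hold. We prove that all words are good by induction on $d$, first for $\gg_0$ and then for $\gg$. With this order, Lemma~\ref{lem:degenerate} applies wherever $\cK$ is known to be pure.

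Words with $d\le1$ are good by (1). From now on let $d\ge2$, put $s=\pi(d)$, and assume that all shorter words are good. By (\ref{eq:product}), $\cK$ is pure on $\Sigma-\{\emptyset\}$. So $H^*(\partial Z)$ carries a filtration with $\Fil^q/\Fil^{q+1}=\IH^q(\Delta;\cH)$.

\begin{lemma}
\label{lem:criterion}
If the map $H^*(X)\to H^*(\partial Z)/\Fil^{s+1}$ is injective, then $\ii$ is good.
\end{lemma}

\begin{proof}
Put $b_q=\dim\IH^q(\Delta;\cH)$. Property (4) for the links shows that the lower and upper middle perversity extensions of $\cH$ agree on $\Delta$. Since $\cH$ is self-dual, Poincar\'e duality \cite{GM} gives $b_q=b_{d-1-q}$.

For a compact oriented manifold, the image of the cohomology in that of the boundary has half the total dimension. So the source of our map has dimension $\frac12\sum_q b_q$. The target has dimension $\sum_{q\le s}b_q$, and $2s<d-1$. Hence the map is bijective and (4) holds.

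Thus $H^*(X)$ is a graded subspace of $H^*(\partial Z)$ complementary to $\Fil^{s+1}$. The complex $\cK$ is determined by its restriction to $\Sigma-\{\emptyset\}$ together with the map $\cK(\emptyset)\to R\Gamma(\Sigma-\{\emptyset\},\cK)$. By degeneration, the target is filtered quasi-isomorphic to its cohomology. Represent this map by the inclusion $H^*(X)\subset H^*(\partial Z)$, and give $H^*(X)$ the induced filtration. On the $j$-th quotient we get the inclusion of the part of $\IH^*(\Delta;\cH^j)$ of degree $\le s$. By the definition of $\IC$, this proves (2).
\end{proof}

The word $\ii$ is not reduced. By Tits' solution of the word problem, braid moves turn it into a word with two equal adjacent letters. It therefore suffices to show that such words are good, and that braid moves preserve goodness. For both steps we ignore the faces that involve the letters being changed.

Let $E\subset[1,n]$ have at most four elements, and let $\cO\subset\Sigma$ be the poset of faces disjoint from $E$. Restriction to $\cO$ coincides with the derived direct image under $I\mapsto I-E$. Consequently the costalk of $\cF|_\cO$ at $I$ is an iterated extension of the costalks of $\cF$ at the faces $I\cup E'$ with $E'\subset E$. Also,
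$$H^*(\cO-\{\emptyset\},\cK)=H^*(\partial_EZ),\qquad
\partial_EZ=\bigcup_{k\notin E}Z_{\{k\}} .$$
Put $\lambda_E(I)=0$ if $I$ is maximal in $\cO$, and $\lambda_E(I)=\max(1,\pi(c(I)))$ otherwise.

\begin{lemma}
\label{lem:outer}
For every local system $\cL$, the complex $\IC(\cL)|_\cO$ is $\lambda_E$-perverse.
\end{lemma}

\begin{proof}
If $I$ is maximal in $\cO$, its link is a sphere with vertices in $E$. So $c(I)\le|E|-1\le3$, and the stalk, which is also the costalk, lies in degree $0$.

Suppose $I$ is not maximal. The stalk condition is clear. A flat section over the star of $I$ is determined by its value on any facet, so the costalk lies in degrees $\ge1$. This suffices for $c=c(I)\le5$. For $c\ge6$, the faces $I\cup E'$ have codimension at least $c-4\ge2$. By (\ref{eq:IC}) the costalk lies in degrees $\ge\pi(c-4)+2=\pi(c)$.
\end{proof}

\subsection{A repeated letter}
\label{sec:square}

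Suppose $i_k=i_{k+1}$. Put $m=m(k)$, $E=\{k,k+1\}$, $\ii'=\ii-\{k\}$ and $\ii''=\ii-E$. Let $Z^\circ=Z-Z_{\{k+1\}}$, and let $Y\subset Z^\circ$ be given by $F_{k-1}=F_{k+1}$. This is a closed submanifold of codimension $m$. It has trivial normal bundle, and is transverse to the faces indexed by $\cO$.

Forgetting $F_k$ and $F_{k+1}$ makes $Y$ an $\RR^m$-bundle over $Z(\ii'')$; both are empty if $\ii''$ contains no reduced word for $w_0$. On $Z^\circ-Y$, the $k$-th coordinate varies independently of the others in a closed disc punctured at $F_{k+1}$. Pushing it to the boundary sphere is a deformation retraction of $Z^\circ-Y$ onto $Z^\circ\cap Z_{\{k\}}$, compatible with the faces in $\cO$. The Thom isomorphism therefore gives a distinguished triangle on $\cO$,
\begin{equation}
\label{eq:triangle}
\cK|_\cO\longrightarrow\cK'\overset{\rho}{\longrightarrow}\cK''[1-m]\longrightarrow .
\end{equation}
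Here $\cK'(I)=\cK(I\cup\{k\})$, and $\cK''$ is the complex for $\ii''$, extended by zero from the closed subset $\Sigma''\subset\cO$ of faces of $\Delta(\ii'')$.

\smallskip\noindent
{\bf Case 1: $d=2$ or $3$.} We show that $\rho:H^*(Z^\circ-Y)\to H^*(Y)$ is surjective. The class of $Y$ in $H^m(Z^\circ)$ is restricted from the contractible space $\widetilde Z-\widetilde Z_{\{k+1\}}$. So it vanishes, and there is a class $a$ with $\rho(a)=1$.

If $d=2$, then $Y$ is contractible or empty, so $\rho$ is surjective. Since $\dim H^*(Z^\circ-Y)=4$, we also get $\dim H^*(X)\ge3$. This bound is unchanged by braid moves, so it holds for every word with $d=2$.

Let $d=3$ and $Y\ne\emptyset$. The map $\rho$ is restriction to the normal sphere bundle $L\cong Y\times S^{m-1}$, followed by integration over the sphere. Let $V$ be the image of $H^*(Z^\circ-Y)$ in the four-dimensional algebra $H^*(L)$. Forgetting $F_k$ maps $Z^\circ-Y$ to $Z(\ii')$. On $L$ this map is, up to homotopy equivalence, the inclusion of the face of $Z(\ii')$ indexed by the wall $\{k+1\}$. Since $\ii'$ is good and has $d=2$, this inclusion is injective on cohomology. So $\dim V\ge3$. If $\rho$ were not surjective, $V$ would contain the whole two-dimensional kernel $H^*(Y)$ of integration. Being a subalgebra, it would then contain $a\,H^*(Y)$, which maps onto $H^*(Y)$. This is a contradiction.

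In both cases $H^*(X)$ embeds in $H^*(Z_{\{k\}})$. The face $\{k\}$ has codimension $\le2$, so $H^*(Z_{\{k\}})$ embeds in the cohomology of a fiber. Since $\Fil^1$ restricts to zero on fibers and $s=0$, Lemma~\ref{lem:criterion} applies.

\smallskip\noindent
{\bf Case 2: $d\ge4$.} The complex $\cK'$ is filtered with quotients $\cA_j[-j]$, where $\cA_j(I)=\IC(\cH^j)(I\cup\{k\})$. The complex $\cK''[1-m]$ is filtered by its truncations for the function $\lambda_0$ of $\Sigma''$. The quotients are $\cB_j[-j]$, where the $\cB_j$ are intersection complexes.

At a face of $\Sigma''$ with $c(I)=c$, the stalk of $\cA_j$ lies in degrees at most
$$\max(0,\pi(c-1))\le\lfloor(c-2)/2\rfloor .$$
So on $\Sigma''$ the $j$-th step of the filtration of $\cK'$ lies in perverse degrees $\le j$. By the universal property of truncation, $\rho$ lifts to a filtered map. Hence $\cK|_\cO$ acquires a filtration with quotients $\cG_j[-j]$, where $\cG_j$ is an extension of $\cA_j$ by $\cB_j[-1]$.

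Both $\cA_j$ and $\cB_j[-1]$ are $\lambda_E$-perverse. For $\cA_j$ the proof of Lemma~\ref{lem:outer} applies: its costalk at $I$ is an extension of costalks of $\IC(\cH^j)$ in codimensions $c-1$ and $c-2$, and so lies in degrees $\ge\pi(c)+1$ once $c\ge4$. The complex $\cB_j[-1]$ is supported on faces with $c\ge2$, which are not maximal in $\cO$. There its stalk lies in degrees $\le\max(1,\pi(c))$, and its costalk in degrees $\ge\lfloor c/2\rfloor=\pi(c)+1$.

By Lemma~\ref{lem:outer} and uniqueness, the new filtration agrees on $\cO-\{\emptyset\}$ with the one given by purity. The bounds above show that at $\emptyset$ the stalk of $\cG_j$ lies in degrees $\le s$, and its costalk in degrees $\ge s+1$. Hence the maps
$$H^q(\cG_j(\emptyset))\longrightarrow H^q(\cO-\{\emptyset\},\cG_j)$$
are injective, and their sources vanish for $q>s$. They form a map of spectral sequences whose target degenerates, by Lemma~\ref{lem:degenerate}. So the source degenerates too, and $H^*(X)\to H^*(\partial_EZ)/\Fil^{s+1}$ is injective. This map factors through $H^*(\partial Z)/\Fil^{s+1}$, so Lemma~\ref{lem:criterion} applies.

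\subsection{A braid move}

Let $\ii$ be obtained from a good word $\jj$ by a braid move in the set of positions $E$. Write $\Fil_\jj$ for the filtration that $\jj$ defines on $H=H^*(X)$. It has $\Fil_\jj^{s+1}=0$. We claim that
\begin{equation}
\label{eq:filtered}
\text{restriction maps }\Fil^q_\jj H\text{ into }\Fil^qH^*(\partial Z(\ii))\text{ for all }q .
\end{equation}

If $\gg$ is split, then $\cH$ lies in degree $0$. Both filtrations are then by cohomological degree, and the claim is clear. Otherwise $|E|\le4$; this is the only place where we use the exclusion of complex $G_2$. Removing the faces $Z_{\{k\}}$ with $k\in E$ from $Z(\ii)$ and from $Z(\jj)$ leaves the same space. So the two words have the same poset $\cO$ and the same complex $\cK|_\cO$. By Lemma~\ref{lem:outer} and uniqueness, they define the same filtration on $H^*(\partial_EZ)$. Thus $\Fil_\jj^qH$ maps into $\Fil^qH^*(\partial_EZ)$.

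Lemma~\ref{lem:outer} at the face $\emptyset$ shows that $\IH^t(\Delta(\ii);\cH)$ embeds in $H^t(\cO-\{\emptyset\},\IC(\cH))$ for $t<s$. So for $q\le s$, a class on $\partial Z(\ii)$ whose restriction to $\partial_EZ$ lies in $\Fil^q$ must itself lie in $\Fil^q$. This proves (\ref{eq:filtered}).

It remains to show that no class falls into a deeper step of the filtration. We do this by adding up degrees. For a graded space $V$, respectively a filtered space $V$, put
$$\delta(V)=\sum_N\bigl(N-\tfrac f2\bigr)\dim V^N,\qquad
\nu(V)=\sum_{q\ge1}\dim\Fil^qV .$$

\smallskip\noindent
{\bf Case 1: $\gg=\gg_0$.} Let $H'$ and $H''$ be the kernel and the image of $H\to H^*(\partial Z(\ii))$. They inherit filtrations from $\Fil_\jj$, with invariants $\nu_\jj$. Since $\cH^j\cong\cH^{f-j}$, we have $\delta(H)=\nu_\jj(H)$. Therefore
$$\delta(H)=\nu_\jj(H')+\nu_\jj(H'')\le s\dim H'+\nu_\jj(H'').$$

On the other hand, $H'$ is the image of $H^*(Z,\partial Z)$. It carries a perfect intersection pairing of degree $d+f$, so $\delta(H')=\frac d2\dim H'$.

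Now give $H''$ the filtration induced from $H^*(\partial Z(\ii))$. The class $\eta$ in the proof of Lemma~\ref{lem:degenerate} is defined on all of $Z(\ii)\times(S^1)^e$. So it preserves $H''\otimes H^*((S^1)^e)$, and it also preserves $\Fil$. On the $q$-th quotient of the cohomology of $\partial Z(\ii)\times(S^1)^e$, it satisfies hard Lefschetz with center $q+p$. An $\eta$-stable graded subspace of that quotient is therefore at least as large in degree $q+p+t$ as in degree $q+p-t$, for $t\ge0$. This gives $\delta(H'')\ge\nu(H'')$. Combining the estimates,
$$\tfrac d2\dim H'+\nu(H'')\le s\dim H'+\nu_\jj(H'').$$

Here $s<d/2$, and $\nu_\jj(H'')\le\nu(H'')$ term by term, by (\ref{eq:filtered}). So $H'=0$ and the two filtrations on $H''$ coincide. In particular $H''\cap\Fil^{s+1}=0$, and Lemma~\ref{lem:criterion} applies.

\smallskip\noindent
{\bf Case 2: $\gg\ne\gg_0$.} Write $Z=Z(\ii)$, and let $\cK_T$ be the complex of $T$-equivariant cochains on its faces. On $\Sigma-\{\emptyset\}$, the perverse cohomology sheaves of $\cK_T$ are the intersection complexes of the graded pieces of $\cH[\zeta]$. This follows by induction on the degree from the triangle
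$$\cK_T[-2]\to\cK_T\to\cK\to .$$
Indeed, the connecting maps go between intersection complexes and vanish on facets, so they vanish; and (\ref{eq:IC}) is stable under extensions.

By (\ref{eq:lattice}), $\cH[\zeta]$ is a direct summand of the local system $\cH_0[\zeta]$. So the spectral sequence of $H^*_T(\partial Z)$ embeds in the degenerate spectral sequence of $H^*(\partial Z_0)[\zeta]$, and degenerates as well. Consequently
$$Q=H^*_T(\partial Z)/\Fil^{s+1}$$
is a free $\RR[\zeta]$-module with $Q/\zeta Q=H^*(\partial Z)/\Fil^{s+1}$.

The word $\jj$ is good for both $\gg$ and $\gg_0$, so $\dim H=\dim H^*(X_0)$. Thus $H^*_T(X)$ is free and embeds in $H^*(X_0)[\zeta]$. Since $\ii$ is good for $\gg_0$, this embedding factors as
$$H_T^*(X)\overset{\gamma}{\longrightarrow}Q\longrightarrow
\bigl(H^*(\partial Z_0)/\Fil^{s+1}\bigr)[\zeta]\cong H^*(X_0)[\zeta],$$
and $Q$ also has rank $\dim H^*(X_0)$. So $\gamma$ is an injection of graded free modules of equal rank. Its determinant has degree $\delta(H)-\delta(Q/\zeta Q)$.

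Because $\cH^j\cong\cH^{f-j}$, the numbers $\delta(H)$ and $\delta(Q/\zeta Q)$ are the values of $\sum_q q\dim\IH^q(B;\cH)$ for the words $\jj$ and $\ii$. This sum does not involve the grading of $\cH$. So for both words it equals $\delta(H^*(X_0))$, computed for $\gg_0$. The determinant therefore has degree $0$, and $\gamma$ is an isomorphism. Reducing modulo $\zeta$, we see that Lemma~\ref{lem:criterion} applies.

\smallskip
The induction is complete. Properties (2) and (4) hold for all words, and (3) follows from Lemma~\ref{lem:degenerate}. This proves Lemma~\ref{lem:main} and Theorem~\ref{th:main}. \qed

\section{Some examples and applications}
\label{sec:examples}

\subsection{Dependence on the multiplicities}

Call two algebras \emph{related} if they belong to the same block of the table in Section~\ref{sec:circle} and have the same rank; we count $\gg_0$ as a member of its block. Let $m'$ be the even multiplicity. Let $m''=m_r$ in the two blocks where $m_r$ is odd. All other multiplicities equal $1$.

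\begin{proposition}
\label{pr:family}
For each family of related algebras and each word $\ii$, there is a polynomial $\Phi_\ii(x,y,z)$ with nonnegative integer coefficients such that, for every member of the family,
$$\sum_N t^N\dim H^N(X(\ii))=\Phi_\ii\bigl(t^{m'-1},\,t^{m''-1},\,t\bigr).$$
(A variable is absent if the corresponding multiplicity is.) In particular, the total Betti number of $L^{u,v}$ is constant in the family.
\end{proposition}

\begin{proof}
Let $\cH^{a,b}$ be spanned by the monomials with $a$ factors of even multiplicity and $b$ factors belonging to the node of multiplicity $m''$. By Section~\ref{sec:one}, these are local systems, and they are the same for the whole family. Put
$$\Phi_\ii=\sum x^ay^bz^q\dim\IH^q(B;\cH^{a,b})$$
and apply Theorem~\ref{th:main}.
\end{proof}

For instance, the group $\IH^q(B;\cH^{a,0})$ appears in degree $q+a$ for $SL_n(\CC)$ and in degree $q+3a$ for $SL_n(\HH)$. For $SO(r,r+m)$ with $m$ large, different pairs $(q,b)$ contribute to different degrees. So the Betti numbers of the split cells of type $B_r$ have a refinement by a second degree $b$, and this refinement does not depend on the chosen reduced words.

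\subsection{Connected components}

The stalk of $\cH^0$ at a facet $I$ is the space of functions of the signs $a_k$ with $m(k)=1$. Across a wall these signs change by the $\FF_2$-linear map (\ref{eq:odd}). Theorem~\ref{th:main} in degree $0$ thus says that the number of components of $X(\ii)$ is the number of orbits of the resulting monodromy group on sign vectors.

For split $G$ we have $\cH=\cH^0$. Then $H^N(L^{u,v})\cong\IH^N(B;\cH)$, so the monodromy of the signs determines every Betti number. If $d=\ell(u)+\ell(v)\ge2$, the cohomology vanishes in degrees above $d/2-1$.

\subsection{Small rank}

Let $G$ have rank one and multiplicity $m$, and let $\ii=(1,1,1)$. Then $\Delta$ is the boundary of a triangle. For even $m$ the three relations (\ref{eq:even}) are
$$a_2+a_3=0,\qquad a_1+a_2=0,\qquad a_1+2a_2+a_3=0,$$
and the monodromy acts on the span of the two generators by a transvection. For odd $m$ it exchanges the two generators. In both cases the Poincar\'e polynomial is $1+x+x^2$, where $x=t^{m-1}$.

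For $d\le3$, the surjectivity of $\rho$ in Section~\ref{sec:square} gives the recursion
$$p(\ii)=(1+t^{m-1})\,p(\ii')-t^{m-1}p(\ii'')$$
for Poincar\'e polynomials. In type $A_2$ it yields
$$p(L^{e,w_0})=(1+x)^3-x(1+x)=(1+x)(1+x+x^2).$$
The values $m=1,2,4,8$ correspond to $SL_3(\RR)$, $SL_3(\CC)$, $SL_3(\HH)$ and $E_{6(-26)}$.

Finally, let $G=SO_0(2,2+m)$ with $m$ odd, and put $y=t^{m-1}$. Number the simple roots so that $m_1=1$ and $m_2=m$. Then $L^{e,w_0}=X(\ii)$ for $\ii=(1,2,1,2,2,1,2,1)$. The recursion gives $p(\ii')=3(1+y)$ and $p(\ii'')=4$. So in (\ref{eq:triangle}) the map $\rho$ goes from a space of dimension $12$ to one of dimension $4$.

For $m=1$ both spaces lie in degree $0$, and the cell has $8$ components \cite{Z}. So its total Betti number is $8$. By Proposition~\ref{pr:family} the same is true for all odd $m$. Hence $\rho$ is surjective, and
$$p(L^{e,w_0})=3(1+y)^2-4y=3+2t^{m-1}+3t^{2m-2}.$$
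For $m\ge3$, the eight components of the split cell give way to three components, two classes of degree $m-1$, and three classes of degree $2m-2$.

\end{document}
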